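\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Mconv}{\mathcal{M}_n^{\textrm{2-conv}}}

\begin{document}

\title[Two-convex spheres via Morse theory]{Connectedness of the space of\\ two-convex spheres via Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Buzano, Haslhofer and Hershkovits that any two $2$-convex embedded $n$-spheres in $\R^{n+1}$ can be joined by a path of such spheres. No geometric flow is involved. We show that the enclosed domain carries a function with $2$-convex level sets and a single critical point.
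\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The smoothly embedded $n$-spheres in $\R^{n+1}$, taken without parametrization, form the moduli space
\begin{equation}
\mathcal{M}_n=\mathrm{Emb}(S^n,\R^{n+1})/\mathrm{Diff}(S^n),
\end{equation}
which carries the smooth topology. It is contractible for $n=1$ by the work of Smale \cite{Smale}, and for $n=2$ by the work of Hatcher \cite{Hatcher}. For $n=3$, already its connectedness is tied to the smooth Schoenflies problem.

More can be said under a curvature condition. A closed embedded hypersurface is \emph{$2$-convex} if its principal curvatures $\kappa_1\leq\ldots\leq\kappa_n$ satisfy $\kappa_1+\kappa_2>0$ everywhere, with the sign convention that makes the boundary of a ball positively curved.\footnote{For $n=1$ we regard the condition as empty, and our proof covers this case as written. If one prefers to read it as positivity of the curvature, then Minkowski interpolation with a disc proves the main theorem for $n=1$.} Let $\Mconv\subset\mathcal{M}_n$ be the subspace of $2$-convex spheres. Buzano, Haslhofer and Hershkovits conjectured that it is contractible, and established the following result.

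\begin{maintheorem}[\cite{BHH}]
For every $n$, the space $\Mconv$ is path-connected.
\end{maintheorem}

The purpose of this article is to prove this theorem using only calculus and basic differential topology. It will follow from a more precise statement.

\begin{theorem}[Foliation by $2$-convex spheres]\label{thm_foliation}
Let $K\subset\R^{n+1}$ be a compact connected domain with smooth $2$-convex boundary and $H_1(K;\mathbb Z)=0$. Then there is a smooth function $f:K\to\R$, constant on $\partial K$, such that:
\begin{enumerate}[\hspace{3mm}(1)]
\item The sum of the two smallest eigenvalues of $D^2f$ is positive everywhere.
\item The function $f$ has exactly one critical point $p$. It lies in the interior of $K$, and $f(x)=f(p)+b|x-p|^2$ near $p$ for some $b>0$.
\end{enumerate}
\end{theorem}

The level sets of such a function form a strictly monotone $2$-convex isotopy from $\partial K$ to a small round sphere.

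The proof in \cite{BHH} rests on mean curvature flow with surgery \cite{HS,BH,HKl}, specifically on the existence and canonical neighborhood theorems of Haslhofer--Kleiner \cite{HKl}. The pieces separated by the surgeries are reconnected by thin strings, using a gluing construction that depends smoothly on parameters. A backwards induction then leads to a tree of balls and strings, which is contracted by hand. This is the only earlier proof known to us. The same method underlies the related results in \cite{BHHtori,Mramor,BM}, and the construction by Haslhofer--Ketover \cite{HKe} of mean convex foliations of Riemannian three-discs, which is close to the case $n=2$ of Theorem \ref{thm_foliation}. Recent work \cite{Sz,BSW} relates the singularities of the flow to Morse theory, by means of a fine analysis of these singularities.

Our argument runs as follows. A $2$-convex domain always carries a Morse function $f$ that is constant on the boundary and satisfies (1). Its critical points are minima and saddles of index one. If there is more than one critical point, then the topological assumption provides an arc $\Gamma$, made of two gradient lines, which runs from a minimum over a saddle to a different minimum. We take a function $w\geq 0$ that vanishes exactly on $\Gamma$, essentially the squared distance to $\Gamma$, and consider
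\begin{equation}\label{eq_formula}
F=w\,e^{\lambda f},\qquad \lambda\gg 1.
\end{equation}
The level sets of $F$ are still $2$-convex, and the whole arc $\Gamma$ has become a minimum. A small perturbation turns it into one nondegenerate minimum. This lowers the number of critical points by two, and we repeat.

To see why \eqref{eq_formula} should respect $2$-convexity, take coordinates $(s,y)\in\R\times\R^n$, and let $f=s$ and $w=|y|^2$. The regular level sets of $F$ are then hypersurfaces of revolution $|y|=u(s)$ with $u(s)=Ce^{-\lambda s/2}$. Such a hypersurface is $2$-convex if $1+u'^2-uu''>0$, and for an exponential profile this expression equals $1$, whatever the values of $C$ and $\lambda$. Lemma \ref{lem_weight} is the version of this computation for a curved arc with endpoints.

Several of the ideas have a history. Functions satisfying (1), and their Morse theory, go back to Sha \cite{Sha1} and Wu \cite{Wu}. Harvey--Lawson \cite{HL2} call them strictly $2$-plurisubharmonic. The existence of a defining function of this kind is known \cite[Sec.~12]{HL1}, see also \cite{Fo}; we include the short proof, whose devices (exponentiation and convex truncation) are standard in several complex variables. Our overall plan is to carry out the classical cancellation of critical points \cite{Milnor2} while keeping a convexity condition. Its closest precedent is the Morse--Smale theory of Cieliebak--Eliashberg for plurisubharmonic functions on Stein manifolds, see \cite[Ch.~10]{CE} and \cite[Prop.~4.10]{CE2}. That thin handles can be attached without losing mean convexity or $p$-convexity is due to Lawson--Michelsohn \cite{LM} and Sha \cite{Sha2}, and a preliminary reduction to rotational symmetry also occurs in \cite[Sec.~4]{BHH}. Our contribution is the cancellation by means of \eqref{eq_formula}, which takes the place of both the gluing and the contraction of trees, and the observation that it makes the flow unnecessary.

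None of the results just mentioned is assumed below. We use only Sard's theorem, tubular neighborhoods, Alexander duality, and the description of the sublevel sets of a Morse function, which is recalled in Section \ref{sec_proof}. We make no claim about the higher homotopy groups of $\Mconv$.

The article has four further sections. Section \ref{sec_basic} constructs the initial Morse function and makes it rotationally symmetric near its critical points. Section \ref{sec_weight} introduces the weight $w$ and estimates the Hessian of its logarithm. Section \ref{sec_cancel} contains the cancellation, and Section \ref{sec_proof} deduces Theorem \ref{thm_foliation} and the main theorem.

\section{Basic notions and admissible functions}\label{sec_basic}

In this section, we introduce the class of functions with which we work, show that it is nonempty, and normalize the critical points.

A \emph{domain} is a compact connected smooth submanifold with boundary $K\subset\R^{n+1}$ of codimension zero. It is called $2$-convex if $\partial K$ is $2$-convex. A \emph{plane} is a two-dimensional linear subspace $P\subset\R^{n+1}$, and $\pi_P$ denotes the orthogonal projection onto it. We identify symmetric matrices with quadratic forms, and write $\tr_P A$ for the trace of the restriction of the form $A$ to $P$. The minimum of $\tr_PA$ over all planes is the sum of the two smallest eigenvalues of $A$.

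\begin{definition}[$2$-convex functions]
A smooth function $f$ is \emph{$2$-convex} at $x$ if $\tr_PD^2f(x)>0$ for every plane $P$. It is \emph{tangentially $2$-convex} at $x$ if this holds for every plane $P\perp\nabla f(x)$.
\end{definition}

At a critical point the two notions agree. At a regular point, the second fundamental form of the level set is the restriction of $D^2f/|\nabla f|$ to $\nabla f^\perp$. There, tangential $2$-convexity says exactly that the level set is $2$-convex as the boundary of the sublevel set.

\begin{lemma}[Exponentiation]\label{lem_exp}
Let $f$ be tangentially $2$-convex at every point of a compact set $X$. Then there is $\mu>0$ such that $e^{\mu g}$ is $2$-convex on $X$ for $g=f$, and for every smooth $g$ sufficiently $C^2$-close to $f$.
\end{lemma}

\begin{proof}
Consider the compact space of pairs $(x,P)$ with $x\in X$. On it, $\tr_PD^2f(x)$ is positive wherever $|\pi_P\nabla f(x)|^2$ vanishes. So for large $\mu$ we have
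\begin{equation*}
\mu^{-1}e^{-\mu f}\tr_PD^2e^{\mu f}=\tr_PD^2f+\mu|\pi_P\nabla f|^2>0
\end{equation*}
for all pairs. By compactness, this inequality survives $C^2$-small changes of $f$.
\end{proof}

\begin{definition}[Admissible functions]
A smooth function $f$ on a domain $K$ is \emph{admissible} if it is $2$-convex on $K$, it is constant on $\partial K$, and all its critical points are nondegenerate and lie in the interior of $K$.
\end{definition}

An admissible function has finitely many critical points, each of index $0$ (a \emph{minimum}) or index $1$ (a \emph{saddle}). It has no interior maximum, so $\partial K$ is precisely its top level set.

For $\eps>0$ we fix a smooth convex function $\theta_\eps:\R\to\R$ that is constant on $(-\infty,\eps]$ and satisfies $\theta_\eps(t)=t$ for $t\geq 2\eps$. Then $0\leq\theta_\eps'\leq 1$, and for every smooth function $u$,
\begin{equation}\label{eq_trunc}
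D^2\big(\theta_\eps(u)\big)=\theta_\eps'(u)D^2u+\theta_\eps''(u)\nabla u\otimes\nabla u\geq\theta_\eps'(u)D^2u.
\end{equation}

\begin{proposition}[Existence]\label{prop_exist}
Every $2$-convex domain $K$ carries an admissible function.
\end{proposition}

\begin{proof}
Let $\rho$ be a smooth function on $K$ that is negative in the interior, with $\rho=0$ and $\nabla\rho\neq0$ on $\partial K$. It is tangentially $2$-convex on $\partial K$. By Lemma \ref{lem_exp}, $u=e^{\mu\rho}$ is $2$-convex on $\partial K$ for some $\mu>0$. Choose $\eps>0$ so small that $u$ is $2$-convex and has no critical points on $\{u\geq1-3\eps\}$, and set
\begin{equation*}
v=\theta_\eps(u-1+4\eps).
\end{equation*}
By \eqref{eq_trunc}, we have $\tr_PD^2v\geq0$ on all of $K$ for every plane $P$. On the compact set $Z=\{u\geq1-2\eps\}$, the function $v$ is $2$-convex and has no critical points.

Let $\chi$ be a smooth function that equals $1$ on $K\setminus Z$ and vanishes near $\partial K$, and put
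\begin{equation*}
f(x)=v(x)+\delta\chi(x)|x-z|^2,\qquad z\in B_1(0).
\end{equation*}
If $\delta>0$ is small enough, independently of $z$, then $f$ is $2$-convex and has no critical points on $Z$. On the open set $K\setminus Z$ we have $\tr_PD^2f\geq4\delta$. The critical points there are nondegenerate as soon as $2\delta z$ is a regular value of the map $x\mapsto\nabla v(x)+2\delta x$. Sard's theorem provides such a $z$.
\end{proof}

\begin{definition}[Standard functions]
An admissible function $f$ is \emph{standard} if near each critical point $p$ there are Euclidean coordinates $(s,y)\in\R\times\R^n$, centered at $p$, in which
\begin{equation}\label{eq_standard}
f=f(p)+as^2+b|y|^2,\qquad\text{with either } a=b>0 \text{ or } a<0<b.
\end{equation}
\end{definition}

\begin{proposition}[Normalization]\label{prop_standard}
For every admissible function there is a standard one with the same critical points.
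\end{proposition}

\begin{proof}
We modify the given function $f$ near each critical point $p$ separately. In suitable Euclidean coordinates $x=(s,y)$ centered at $p$,
\begin{equation*}
f=f(p)+\alpha_0s^2+\sum_{i=1}^n\alpha_iy_i^2+O(|x|^3),
\end{equation*}
where $\alpha_0\leq\ldots\leq\alpha_n$, $\alpha_0\neq0$ and $\alpha_0+\alpha_1>0$. If $\alpha_0>0$, let $a=b=\alpha_0/2$. If $\alpha_0<0$, choose $a<\alpha_0$ and $b<\alpha_1$ with $a+b>0$. In both cases $Q=as^2+b|y|^2$ is $2$-convex, the function $u=f-f(p)-Q$ has a nondegenerate minimum with value $0$ at $p$, and
\begin{equation*}
\langle\nabla f,\nabla Q\rangle=4a\alpha_0s^2+4b\sum_{i=1}^n\alpha_iy_i^2+O(|x|^3)
\end{equation*}
has positive definite quadratic part. Take a small closed ball $B$ around $p$ such that $D^2u>0$ on $B$ and $\langle\nabla f,\nabla Q\rangle>0$ on $B\setminus\{p\}$. Choose $\eps>0$ with $2\eps<\min_{\partial B}u$, and replace $f$ on $B$ by
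\begin{equation*}
\tilde f=f(p)+Q+\theta_\eps(u).
\end{equation*}
Then $\tilde f=f$ near $\partial B$, and $\tilde f-Q$ is constant near $p$. By \eqref{eq_trunc} we have $D^2\tilde f\geq D^2Q$, so $\tilde f$ is $2$-convex. Finally,
\begin{equation*}
\nabla\tilde f=(1-\theta_\eps'(u))\nabla Q+\theta_\eps'(u)\nabla f
\end{equation*}
has positive inner product with $\nabla Q$ on $B\setminus\{p\}$, so no critical point has been created.
\end{proof}

\section{The weight function of an arc}\label{sec_weight}

In this section, we construct the function $w$ from \eqref{eq_formula} and prove the estimate on which the cancellation depends.

Let $s_-<0<s_+$, and let $\gamma:[s_-,s_+]\to\R^{n+1}$ be a smooth embedded arc, parametrized by arclength and straight near both endpoints. Denote its image by $\Gamma$, and prolong $\gamma$ slightly at both ends by straight segments. Each point in a small neighborhood of $\Gamma$ can be written uniquely as
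\begin{equation}\label{eq_coord}
x=\gamma(s)+y,\qquad y\perp T:=\gamma'(s),
\end{equation}
with $y$ small. We regard $s$, $y$ and $T$ as smooth functions of $x$.

Fix a smooth function $\sigma:\R\to[0,\infty)$ that vanishes on $[s_-,s_+]$ and satisfies $s\sigma'(s)>0$ outside this interval. The \emph{weight function} of the arc is
\begin{equation}
w=|y|^2+\sigma(s)^2.
\end{equation}
It is smooth and vanishes exactly on $\Gamma$.

Differentiating $\langle x-\gamma(s),\gamma'(s)\rangle=0$ and $y=x-\gamma(s)$ gives
\begin{equation}\label{eq_ds}
\nabla s=hT,\qquad Dy=I-h\,T\otimes T,\qquad\text{where } h=\big(1-\langle y,\gamma''(s)\rangle\big)^{-1}.
\end{equation}
Near the support of $\sigma$ the curve is straight, so there $h=1$ and $T$ is locally constant. Hence
\begin{equation}\label{eq_dw}
\tfrac12\nabla w=y+\sigma\sigma'T,\qquad \tfrac12D^2w=I-\big(h-(\sigma\sigma')'\big)\,T\otimes T.
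\end{equation}
In particular, $\nabla w$ also vanishes exactly on $\Gamma$.

At each point $x$, let $E$ be the plane spanned by $T$ and $y$; if $y=0$, let $E$ be any plane containing $T$. We write $v^\perp=v-\pi_Ev$ for the component of a vector $v$ orthogonal to $E$.

\begin{lemma}[Hessian estimate]\label{lem_weight}
At every point $x\notin\Gamma$ sufficiently close to $\Gamma$, for every unit vector $\nu$ and every plane $P\perp\nu$, we have
\begin{equation*}
\tr_PD^2\log w\geq-\frac{4|\nu^\perp|^2}{w}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $T,e$ be an orthonormal basis of $E$ with $y=|y|e$. By \eqref{eq_dw} and the Cauchy--Schwarz inequality, every vector $v$ satisfies
\begin{equation*}
\tfrac14\langle\nabla w,v\rangle^2=\big(|y|\langle e,v\rangle+\sigma\sigma'\langle T,v\rangle\big)^2\leq w\big(\langle e,v\rangle^2+\sigma'^2\langle T,v\rangle^2\big).
\end{equation*}
Therefore
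\begin{equation*}
\frac w2D^2\log w=\frac12D^2w-\frac{\nabla w\otimes\nabla w}{2w}\geq I-2\,e\otimes e-\big(h-(\sigma\sigma')'+2\sigma'^2\big)\,T\otimes T.
\end{equation*}
The last bracket is continuous and equals $1$ on $\Gamma$, so it is at most $2$ near $\Gamma$. There we obtain $\frac w2D^2\log w\geq I-2\pi_E$. The form $\pi_E$ is nonnegative with trace $2$, and $P\perp\nu$, so
\begin{equation*}
\tr_P\pi_E\leq2-|\pi_E\nu|^2=1+|\nu^\perp|^2.
\end{equation*}
It follows that $\frac w2\tr_PD^2\log w\geq2-2(1+|\nu^\perp|^2)=-2|\nu^\perp|^2$.
\end{proof}

\section{Cancelling critical points}\label{sec_cancel}

In this section, we merge a saddle and two minima into a single minimum.

Let $f$ be a standard function. By \eqref{eq_standard}, exactly two trajectories of $-\nabla f$ emanate from a saddle $q$, and they leave it in opposite directions along the $s$-axis. We call them the \emph{descending lines} of $q$. They stay in the compact set $\{f\leq f(q)\}$, which is disjoint from $\partial K$, so each of them converges to a critical point below the level of $q$.

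\begin{theorem}[Cancellation]\label{thm_cancel}
Let $f$ be a standard function on a domain $K$. Suppose that the descending lines of a saddle $q$ converge to two different minima $p_-$ and $p_+$. Then $K$ carries an admissible function with two critical points fewer than $f$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the union of the two descending lines and the points $p_-,q,p_+$. By \eqref{eq_standard}, gradient lines near $p_\pm$ are radial. Thus $\Gamma$ is a smooth embedded arc in the interior of $K$, and it is straight near these three points. Along $\Gamma$, the gradient of $f$ is tangent to $\Gamma$ and vanishes only at these points. We use the notation of Section \ref{sec_weight}, with $\gamma(0)=q$ and $\gamma(s_\pm)=p_\pm$.

\medskip
\emph{Step 1: The function $f$ near the arc.}
For small $\ell,r>0$, consider the compact neighborhood
\begin{equation*}
U=\{s_--\ell\leq s\leq s_++\ell,\ |y|\leq r\}
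\end{equation*}
of $\Gamma$. We take it so small that it lies in the interior of $K$, contains no further critical point of $f$, and Lemma \ref{lem_weight} applies on $U\setminus\Gamma$. Let $U_0$ be the part of $U$ where $|s-s_*|<\ell$ for some $s_*\in\{s_-,0,s_+\}$, and let $U_1=U\setminus U_0$.

If $\ell$ and $r$ are small, then \eqref{eq_standard} gives $\nabla f=2a(s-s_*)T+2by$ on each of the three pieces of $U_0$. Near $q$ we have $\sigma=0$. Near $p_\pm$ we have $a>0$ and $(s-s_\pm)\sigma\sigma'\geq0$. Together with \eqref{eq_dw}, this shows that
\begin{equation}\label{eq_U0}
\nabla f\in E,\qquad\langle\nabla f,\nabla w\rangle\geq0\qquad\text{on }U_0.
\end{equation}

On the compact set $U_1$ we have $\sigma=0$. Moreover, $\nabla f(\gamma(s))$ is a nonzero multiple of $T$, and it differs from $\nabla f(x)$ by $O(|y|)$. Keeping $\ell$ fixed and decreasing $r$, we find constants $c,C>0$ such that
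\begin{equation}\label{eq_U1}
\nabla w=2y,\qquad|\langle\nabla f,T\rangle|\geq c,\qquad|\nabla f-\langle\nabla f,T\rangle T|\leq C|y|\qquad\text{on }U_1.
\end{equation}

Using a cutoff function, extend $w|_U$ to a smooth function $w$ on $K$ that is positive on $K\setminus\Gamma$, and equals $1$ near $\partial K$ and near all critical points of $f$ outside $\Gamma$.

\medskip
\emph{Step 2: Turning the arc into a minimum.}
For $\lambda>0$ let $F=we^{\lambda f}$. We claim that, for large $\lambda$, the function $F$ is tangentially $2$-convex on $K$, and its critical set consists of $\Gamma$ and the critical points of $f$ outside $\Gamma$.

On $\Gamma$ we have $\nabla F=0$ and, by \eqref{eq_dw},
\begin{equation}\label{eq_hessF}
D^2F=2e^{\lambda f}(I-T\otimes T).
\end{equation}
This form has positive trace on every plane. On $K\setminus\Gamma$ we have $\nabla F=FN$, where
\begin{equation*}
N=\lambda\nabla f+\nabla\log w.
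\end{equation*}
On $U_0\setminus\Gamma$, it follows from \eqref{eq_U0} and $\nabla w\in E$ that
\begin{equation}\label{eq_NU0}
\langle N,\nabla w\rangle\geq|\nabla w|^2/w>0,\qquad N^\perp=0.
\end{equation}
On $U_1\setminus\Gamma$, the vector $\nabla\log w$ lies in $E$ and is orthogonal to $T$, so \eqref{eq_U1} gives
\begin{equation*}
|N|\geq|\langle N,T\rangle|\geq\lambda c,\qquad|N^\perp|\leq\lambda C|y|.
\end{equation*}
Thus $N\neq0$ on $U\setminus\Gamma$, and the unit vector $\nu=N/|N|$ satisfies $|\nu^\perp|^2\leq(C/c)^2w$ there. By Lemma \ref{lem_weight}, we get $\tr_PD^2\log w\geq-4(C/c)^2$ on $U\setminus\Gamma$ for all planes $P\perp N$. On $K\setminus U$, the first and second derivatives of $\log w$ are bounded. Hence there is a constant $C'$, \emph{independent of $\lambda$}, such that at every point of $K\setminus\Gamma$ and for every plane $P\perp N$,
\begin{equation*}
F^{-1}\tr_PD^2F=\tr_PD^2\log F=\lambda\tr_PD^2f+\tr_PD^2\log w\geq\lambda\tr_PD^2f-C'.
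\end{equation*}
Since $f$ is $2$-convex and $K$ is compact, $\tr_PD^2f$ has a positive lower bound. So $F$ is tangentially $2$-convex for large $\lambda$.

It remains to find the critical points in $K\setminus U$. Near the critical points of $f$ in this set we have $F=e^{\lambda f}$, so they are nondegenerate critical points of $F$, with no others nearby. On the rest of $K\setminus U$, the quantity $|\nabla f|$ has a positive lower bound, so $N\neq0$ for large $\lambda$. This proves the claim. From now on $\lambda$ is fixed.

\medskip
\emph{Step 3: Making the minimum nondegenerate.}
There is an open neighborhood $V\subset U$ of $\Gamma$ such that
\begin{equation}\label{eq_V}
\langle\nabla F,\nabla w\rangle>0\qquad\text{on }V\setminus\Gamma.
\end{equation}
Indeed, on $U_0\setminus\Gamma$ this is \eqref{eq_NU0}, and on $U_1\setminus\Gamma$ we have $\langle N,\nabla w\rangle=4+2\lambda\langle\nabla f,y\rangle$, which is positive for small $|y|$. Let $\chi$ be a smooth function with compact support in $V$ that equals $1$ on an open neighborhood $V'$ of $\Gamma$. For $\delta>0$, set
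\begin{equation*}
G=F+\delta\chi s^2.
\end{equation*}

By \eqref{eq_ds} and \eqref{eq_dw}, we have $\langle\nabla(s^2),\nabla w\rangle=4s\sigma\sigma'\geq0$. Together with \eqref{eq_V}, this shows that $G$ has no critical points in $V'\setminus\Gamma$. For small $\delta$ it has none in the compact set $\spt\chi\setminus V'$ either, because $\nabla F\neq0$ there. On $\Gamma$ we have $\nabla G=2\delta sT$, which vanishes only at $q$. By \eqref{eq_hessF},
\begin{equation*}
D^2G(q)=2e^{\lambda f(q)}(I-T\otimes T)+2\delta\,T\otimes T>0.
\end{equation*}
Outside $\spt\chi$ we have $G=F$. Thus the critical points of $G$ are those of $f$ other than $p_\pm$, and all of them are nondegenerate. Near $\partial K$ we have $G=e^{\lambda f}$.

Finally, apply Lemma \ref{lem_exp} to $F$ on $K$. It gives $\mu>0$ such that $e^{\mu G}$ is $2$-convex for all small $\delta$. This is the required admissible function.
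\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

We need the following facts from Morse theory \cite[Thm.~3.1, Thm.~3.2, Rem.~3.3]{Milnor1}. Let $f$ be a standard function on $K$, and write $K^t=\{f\leq t\}$. If $[t_1,t_2]$ contains no critical value, then $K^{t_2}$ deformation retracts to $K^{t_1}$. If $t$ is a critical value and $\eps>0$ is small, then $K^{t+\eps}$ deformation retracts to $K^{t-\eps}$ with one $k$-cell attached for each critical point of index $k$ on the level $t$. For a saddle, this cell is the segment $\{y=0,\ |a|s^2\leq\eps\}$ in the coordinates \eqref{eq_standard}.

\begin{proof}[Proof of Theorem \ref{thm_foliation}]
By Proposition \ref{prop_exist}, the domain $K$ carries admissible functions. Let $f$ be one with the least number of critical points. By Proposition \ref{prop_standard}, we may assume that $f$ is standard.

Suppose that $f$ has a saddle. Choose a saddle $q$ for which $t=f(q)$ is smallest. Its descending lines converge to critical points below the level $t$, hence to minima. By Theorem \ref{thm_cancel} and the choice of $f$, these two minima coincide. Both ends of the $1$-cell belonging to $q$ therefore lie in the same component of $K^{t-\eps}$, and so $H_1(K^{t+\eps};\mathbb Z)\neq0$. Up to homotopy, $K$ is obtained from $K^{t+\eps}$ by attaching cells of dimension $0$ and $1$. Hence $H_2(K,K^{t+\eps};\mathbb Z)=0$, and $H_1(K^{t+\eps};\mathbb Z)$ injects into $H_1(K;\mathbb Z)=0$. This is a contradiction.

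Thus all critical points of $f$ are minima, and $K$ is homotopy equivalent to the set of these points. As $K$ is connected, there is exactly one. Near it, $f$ has the asserted form by \eqref{eq_standard}.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $M\subset\R^{n+1}$ be a $2$-convex embedded sphere, and let $K$ be the domain that it bounds. Regard $M$ as a subset of $S^{n+1}=\R^{n+1}\cup\{\infty\}$. Alexander duality gives
\begin{equation*}
H_1(S^{n+1}\setminus M;\mathbb Z)\cong\widetilde H^{n-1}(M;\mathbb Z)=0.
\end{equation*}
The interior of $K$ is a component of $S^{n+1}\setminus M$ and is homotopy equivalent to $K$, so $H_1(K;\mathbb Z)=0$.

Let $f$ and $p$ be as in Theorem \ref{thm_foliation}. After adding a constant and multiplying by a positive one, we have $f(p)=0$ and $M=\{f=1\}$. The flow of $-\nabla f/|\nabla f|^2$ defines a smooth family of embeddings of $M$, with images
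\begin{equation*}
M_t=\{f=1-t\},\qquad t\in[0,1).
\end{equation*}
Each $M_t$ is $2$-convex, being a regular level set of a $2$-convex function. For $t$ close to $1$, it is a round sphere centered at $p$. So every element of $\Mconv$ is joined by a path in $\Mconv$ to a round sphere. Any two round spheres are joined by translating and dilating, and the theorem follows.
\end{proof}

\end{document}
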